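\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\RCA{\mathsf{RCA}_0}
\def\RCAs{\mathsf{RCA}_0^*}
\def\WKL{\mathsf{WKL}_0}
\def\WWKL{\mathsf{WWKL}_0}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\title{The reverse mathematics of the theorem of\\ Denjoy, Young and Saks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nies, Triplett and Yokoyama showed that Lebesgue's theorem on the differentiability of functions of bounded variation is equivalent to $\WWKL$ over $\RCA$. We remove the hypothesis on the function, the restriction to one variable, and $\Sigma^0_1$ induction from the base theory. In every dimension, the full Denjoy--Young--Saks theorem for arbitrary functions on the rational points is equivalent to $\WWKL$ over $\RCAs$. So are the theorems of Stepanov and Rademacher. For functions given only as pointwise limits, the theorem is unprovable even in $\WKL$. We also characterize the reals at which every computable function on the rationals satisfies the Denjoy alternative. Finally, we construct a Turing complete Martin-L\"of random non-porosity point, which settles a question left open by Bienvenu, H\"olzl, Miller and Nies.
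\end{abstract}

\tableofcontents

\section{Introduction}

How much of the theory of differentiation can be developed once random reals are available? Nies, Triplett and Yokoyama \cite[Thm.\ 6.8]{NTY} proved that, over $\RCA$, the system $\WWKL$ is equivalent to the almost sure pseudo-differentiability of functions of bounded variation on $[0,1]$. Their functions may be continuous, or defined only on the rationals. We show that the same system accounts for the differentiation theory of all functions given in these ways, in any number of variables.

\subsection{The axiomatic strength of the Denjoy--Young--Saks theorem}

The Denjoy--Young--Saks theorem says that, at almost every point, the Dini derivatives of an arbitrary real function are in one of four configurations:
\begin{equation}\label{four}
\begin{array}{l}
D_+=D^+=D_-=D^-\text{ is finite};\\
D_+=D^-\text{ is finite},\quad D^+=+\infty,\quad D_-=-\infty;\\
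D^+=D_-\text{ is finite},\quad D^-=+\infty,\quad D_+=-\infty;\\
D^+=D^-=+\infty,\quad D_+=D_-=-\infty.
\end{array}
\end{equation}
A weaker, two-sided form is the \emph{Denjoy alternative}: either the derivative exists, or the slopes around the point are unbounded both above and below. Haslam-Jones and Ward extended the theorem to two variables; see \cite[Ch.\ IX]{Saks}, and \cite{Zajicek} for higher dimensions. The extension contains the theorems of Rademacher and Stepanov.

Our main result, Theorem~\ref{main}, is that in each dimension each of these theorems is equivalent to $\WWKL$. The equivalences hold over $\RCAs$, which has $\Sigma^0_0$ induction and exponentiation in place of $\Sigma^0_1$ induction. We also obtain a stronger conclusion than the almost sure one of \cite{NTY}, which says that the good points have full outer measure. We cover the bad points by open sets of arbitrarily small measure (Corollary~\ref{ae}). Proposition~\ref{baire} shows that the result does not extend to codes for functions of Baire class~1.

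The proof in \cite{NTY} takes a Jordan decomposition in a larger model, and then a point that is random relative to it. For arbitrary functions there is no such decomposition. Moreover, the conclusion can fail at a point that is Martin-L\"of random relative to the function $f$. We show instead that such a failure, if it occurs in a model of $\RCA$, puts the Turing jump of $f$ into the model. The jump then provides a test covering all the failures. The analysis needed for this is a finite estimate for non-decreasing functions on a grid, so the proof uses neither model extensions nor $\Sigma^0_2$ bounding.

\subsection{The randomness needed at a single point}

The closest work in computability theory is by Bienvenu, H\"olzl, Miller and Nies \cite{BHMN}, building on Demuth and on \cite{BMN}. They studied the two-sided alternative in one variable. For Markov computable functions they proved it at every Turing incomplete Martin-L\"of random real. For functions that are merely computable on the rationals they assumed weak 2-randomness, and suggested that incompleteness might not suffice \cite[Section 1.3]{BHMN}. The distinction matters for us: $\WWKL$ provides reals slightly more random than Martin-L\"of random ones, by Nies and Shafer \cite{NS}, whereas an $\omega$-model of $\WKL$ consisting of $\Delta^0_2$ sets contains no weakly 2-random real. In several variables, Galicki and Turetsky \cite{GT} proved an effective Rademacher theorem.

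We show that incompleteness does suffice, in every dimension (Corollary~\ref{incomplete}). In one variable, the exact condition is computable randomness together with non-porosity (Theorem~\ref{exact}). It was left open in \cite[Section 1.1]{BHMN} whether a Martin-L\"of random non-porosity point must be Turing incomplete. Theorem~\ref{complete} gives a negative answer.

\section{Preliminaries}

We follow \cite{SOSOA}. The dimension $n\ge1$ is a fixed standard integer. The letters $\eps,\delta,h$ denote positive rationals. For vectors we put $|x|=\max_i|x_i|$, $\|x\|=\sum_i|x_i|$ and $\one=(1,\dots,1)$, and $e_1,\dots,e_n$ is the standard basis. We write $a\le b$ if $a_i\le b_i$ for all $i$, and $a\ll b$ if $a_i<b_i$ for all $i$. A function is \emph{non-decreasing} if it preserves $\le$. Let
\[D=[0,1]^n\cap\Q^n,\qquad B(z,h)=\{x\in D:|x-z|\le h\}.\]
A function $f\colon D\to\R$ is a sequence of reals indexed by $D$. This covers the restrictions of continuous functions, with or without a modulus, and the rationally presented functions of \cite{NTY}. The point $z$ ranges over $(0,1)^n$.

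\subsubsection*{Derivatives}
As in \cite{NTY}, the definitions do not assert that the value of a derivative exists. A \emph{cone} is a set $\{Tx:x\gg0\}$, where $T$ is an invertible rational matrix. Every nonempty open cone in the usual sense includes one of these.

\begin{definition}
A function $f\colon D\to\R$ is \emph{pseudo-differentiable} at $z$ if for each $\eps$ there are $v\in\Q^n$ and $\delta$ such that
\[|f(b)-f(a)-v\cdot(b-a)|\le\eps h\quad\text{for all $h<\delta$ and $a,b\in B(z,h)$.}\]
It is \emph{bounded below across} $z$ if there are a cone $C$ and $M\in\N$ such that $f(b)-f(a)\ge-M|b-a|$ for all rational $a\in z-C$ and $b\in z+C$ close enough to $z$. It satisfies the \emph{Denjoy alternative} at $z$ if it is pseudo-differentiable at $z$ or is not bounded below across $z$.
\end{definition}

For $n=1$ this is the pseudo-differentiability of \cite{NTY}, since two points on the same side of $z$ can both be compared with a point on the other side. The two cones correspond to lower and upper bounds on slopes.

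One-sided derivatives require a value at $z$. A real $y$ is a \emph{cluster value} of $f$ at $z$ if for each $\eps$ there is $x\in B(z,\eps)$ with $|f(x)-y|<\eps$. For continuous $f$ the only cluster value is $f(z)$. In general we treat all cluster values at once.

\begin{definition}\label{dys}
We say that $f$ has a \emph{lower differential} at $(z,y)$ if for each $\eps$ there is $v\in\Q^n$ such that
\begin{itemize}
\item[(a)] $f(x)-y\ge v\cdot(x-z)-\eps|x-z|$ for all $x\in D$ close enough to $z$;
\item[(b)] for arbitrarily small $h$, every $x\in B(z,h)$ is within $\eps h$ of some $x'\in D$ with $f(x')-y\le v\cdot(x'-z)+\eps h$.
\end{itemize}
We say that $f$ has a \emph{cone bound} at $(z,y)$ if there are a cone $C$ and $M\in\N$ such that $f(x)-y\ge-M|x-z|$ for all rational $x\in z+C$ close enough to $z$.

The \emph{Denjoy--Young--Saks relations} hold at $z$ if, for every cluster value $y$, a cone bound for $f$ at $(z,y)$ implies a lower differential there, and likewise for $-f$ at $(z,-y)$.
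\end{definition}

For $n=1$, form the Dini derivatives from the quotients $(f(x)-y)/(x-z)$. A cone bound means that $D_+>-\infty$ or $D^-<+\infty$. A lower differential makes $D_+$ and $D^-$ finite and equal. Together with the same statement for $-f$, this yields (\ref{four}).

\begin{lemma}[$\RCAs$]\label{both}
If $f$ has a lower differential at $(z,y)$ and $-f$ has one at $(z,-y)$, then $f$ is pseudo-differentiable at $z$.
\end{lemma}
\begin{proof}
Given $\eps$, condition (a) provides $v,w$ such that, near $z$,
\[v\cdot(x-z)-\eps|x-z|\le f(x)-y\le w\cdot(x-z)+\eps|x-z|.\]
Hence $\|v-w\|\le2\eps$, and so $|f(x)-y-v\cdot(x-z)|\le3\eps|x-z|$.
\end{proof}

\subsubsection*{Measure}
Boxes have rational corners. An \emph{elementary set} $E$ is a finite union of closed boxes, and $\lambda(E)$ is its volume. An open set $U$ is given by an enumeration of open boxes; $\lambda(U)\le r$ means that each finite union of these has volume at most $r$.

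An \emph{$X$-test} is a uniformly $\Sigma^0_1(X)$ sequence of open sets with $\lambda(U_k)\le2^{-k}$. It \emph{covers} the points of $\bigcap_kU_k$. A point is \emph{$X$-random} if no $X$-test covers it. The usual construction of a universal $X$-test, by truncating all candidates and taking a diagonal union, works in $\RCA$.

A property holds \emph{almost everywhere} if some test, relative to some set, covers all the points where it fails. It holds \emph{almost surely} if, whenever $r<1$ and an open set $U$ contains all points with the property, there is an elementary subset of $[0,1]^n$ of volume greater than $r$ all of whose points are in $U$. For $n=1$ the condition on $U$ is $\bar\mu(U)=1$ in the notation of \cite{NTY}, so this is their notion.

\begin{lemma}[$\WWKL$]\label{as}
A property that holds almost everywhere holds almost surely.
\end{lemma}
\begin{proof}
Suppose that a sequence of open boxes covers $[0,1]^n$. Then its finite unions fill up the volume of the cube (cf.\ \cite{YS}). Otherwise the closed dyadic cubes of side $2^{-j}$ that lie in none of the first $j$ boxes, for $j\in\N$, form a tree of positive measure, and a path gives an uncovered point. Apply this to the union of $U$, a small component of the test, and a thin neighbourhood of the boundary of the cube.
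\end{proof}

\section{Randomness and the Turing jump within $\RCA$}

We use tests whose components may change arbitrarily often. To capture a point, one must supply a function bounding the stage from which the point stays in each component.

\begin{definition}
An \emph{$X$-array} is an $X$-computable double sequence of elementary sets $E(s,m)$ with $\lambda(E(s,m))\le2^{-m}$. It \emph{traps} $z$ if there exists a function $\sigma\colon\N\to\N$ such that $z\in E(s,m)$ for all $m$ and all $s\ge\sigma(m)$. A point is \emph{$X$-tame} if no $X$-array traps it.
\end{definition}

Here $\sigma$ can be any function in the model. An $X$-tame point is $X$-random, since the closures of the finite stages of a test form an array. In particular, its coordinates are irrational. Tameness is preserved by invertible rational affine maps: by splitting an elementary set into cubes, one covers its image by an elementary set whose volume is larger by at most a constant factor, plus any prescribed error.

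\begin{prop}[$\RCA$]\label{tame}
Let $X$ be a set.
\begin{enumerate}
\item[(i)] If the jump $X'$ does not exist, then every $X$-random point is $X$-tame.
\item[(ii)] If $X'$ exists, then every $X'$-random point is $X$-tame.
\end{enumerate}
Consequently, almost every point is $X$-tame.
\end{prop}

Part (i) adapts a device of Hirschfeldt, Nies and Stephan \cite{HNS} and of Franklin and Ng \cite{FN}. Part (ii) is a familiar covering argument for 2-randomness; compare \cite{BMSV}.

\begin{proof}
Suppose that the $X$-array $E$ traps $z$ via $\sigma$.

(i) If $m$ enters $X'$ at stage $s$, let $W_m\supseteq E(s,m)$ be open with measure at most $2^{-m+1}$. If $m$ never enters, let $W_m$ be empty. The sets $\bigcup_{m>k+1}W_m$ form an $X$-test. If $z$ is $X$-random, there is therefore $k$ such that $z\notin W_m$ for all $m>k+1$. Such an $m$ can enter $X'$ only before stage $\sigma(m)$. So $X'$ exists by $\Delta^0_1$ comprehension, using bounded $\Sigma^0_1$ comprehension for $m\le k+1$.

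(ii) Put $E_m[s,t]=\bigcap_{s\le u\le t}E(u,m)$. Its volume is non-increasing in $t$. By $\Sigma^0_1$ induction, there is $t\ge s$ after which the volume drops by at most $2^{-m-s}$ in total. The least such $t=t(s,m)$ is computable from $X'$. Let $V_m=\bigcup_sE_m[s,t(s,m)]$. Then $z\in V_m$ for all $m$.

Given finitely many $s$, take $T$ above all the corresponding $t(s,m)$. For these $s$,
\[E_m[s,t(s,m)]\subseteq E(T,m)\cup\big(E_m[s,t(s,m)]\setminus E_m[s,T]\big).\]
So each finite part of $V_m$ has volume at most $2^{-m}+\sum_s2^{-m-s}=3\cdot2^{-m}$. Enlarging the boxes slightly and shifting $m$ gives an $X'$-test covering $z$.

For the last assertion, use the universal $X$-test in case (i), and the universal $X'$-test in case (ii).
\end{proof}

\section{A finite estimate for non-decreasing functions}

Outside a small set, a non-decreasing function is nearly affine at all but boundedly many scales, and its slope is nearly constant between the exceptional scales. We need bounds that do not depend on the function. The proof uses stopping cubes and a packing estimate, a standard method in quantitative differentiation (see \cite{DS}). It involves only finite sums of rationals.

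\begin{lemma}[$\RCA$]\label{finite}
Let $\eps\le1$ and $\theta=\eps/(5n+1)$. From $\eps$ and $m$ one can compute $L,N,c\in\N$ with the following property. Given $d\in\N$ and a non-decreasing $g\colon D\to[0,1]\cap\Q$, one can compute an elementary set $E$ with $\lambda(E)\le2^{-m}$ such that each $z\notin E$ has a set of at most $N$ \emph{bad} integers satisfying:

if $k\le k'\le d-c$ and $[k,k']$ contains no bad integer, then there is $v\in\theta\Z^n\cap[0,L]^n$ such that
\begin{equation}\label{affine}
|g(b)-g(a)-v\cdot(b-a)|\le\eps2^{-j}\quad\text{for all $j\in[k,k']$ and $a,b\in B(z,2^{-j})$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $L=n2^{m+1}$, and choose $c$ with $(n+2)(1+nL)2^{-c}\le\theta$. In this proof, cubes are closed dyadic subcubes of $[0,1]^n$ of level at most $d$, where level $l$ means side $2^{-l}$. Let $\rho_i(Q)$ be the mean of
\[2^d\big(g(x+2^{-d}e_i)-g(x)\big)\]
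over the lower corners $x$ of the level $d$ subcubes of $Q$, and let $\rho=(\rho_1,\dots,\rho_n)$. Then $\rho_i\ge0$ and $\rho_i([0,1]^n)\le1$. If $Q$ is partitioned into cubes, $\rho(Q)$ is the mean of their values, weighted by volume.

\smallskip\noindent\emph{Stopping cubes.}
The unit cube is a stopping cube. A stopping cube $S$ is \emph{terminal} if $|\rho(S)|>L$. If it is not terminal, its \emph{children} are the maximal cubes $Q\subseteq S$ with $|\rho(Q)-\rho(S)|>\theta$, and these are again stopping cubes. The terminal cubes do not overlap, so their total volume is at most $n/L=2^{-m-1}$.

Let $\Phi(Q)=\sum_i1/(1+\rho_i(Q))$ and $\kappa=\theta^2/(L+2)^3$. For $r,t\ge0$ we have
\[\frac1{1+t}-\frac1{1+r}+\frac{t-r}{(1+r)^2}=\frac{(t-r)^2}{(1+t)(1+r)^2}.\]
This is non-negative, and it is at least $\kappa$ when $r\le L$ and $|t-r|>\theta$. Partition a non-terminal stopping cube $S$ into its children and the remaining cubes of level $d$. On averaging the identity over this partition the linear terms cancel, so
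\[\sum_{Q\text{ in the partition}}\lambda(Q)\Phi(Q)-\lambda(S)\Phi(S)\ \ge\ \kappa\sum_{Q\text{ child of }S}\lambda(Q).\]
Now sum over $S$. The left sides telescope to at most $n$, because $0\le\Phi\le n$. Thus the volumes of all stopping cubes add up to at most $1+n/\kappa$.

\smallskip\noindent\emph{Bad integers.}
Call $k\le d-c$ bad for $z$ if $z$ is within $2^{1-k}$ of the boundary of a stopping cube of level at most $k+c$. Put $K=2^{c+1}$. If $S$ has level $l\le k+c$, then the $2^{1-k}$-neighbourhood of its boundary is covered by $2n$ slabs, of total volume at most
\[2n(1+2K)^n\,2^{l-k-c}\lambda(S).\]
Summing over $k$ and $S$, the integral of the number of bad integers is at most $I=4n(1+2K)^n(1+n/\kappa)$. Choose $N\ge2^{m+1}I$. Let $E$ consist of the terminal cubes and the points of the unit cube with more than $N$ bad integers. Then $E$ is elementary and $\lambda(E)\le2^{-m}$.

\smallskip\noindent\emph{The slope.}
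Let $z\notin E$, and suppose that $[k,k']$ has no bad integer. Let $S$ be the smallest stopping cube of level less than $k+c$ containing $z$. It is not terminal, so $w=\rho(S)$ lies in $[0,L]^n$. No stopping cube of level $j+c$ with $j\in[k,k']$ contains $z$, as this would make $j$ bad.

Fix $j\in[k,k']$, and put $h=2^{-j}$ and $r=2^{-j-c}$. The closed ball of radius $2h$ about $z$ meets the boundary of no stopping cube of level at most $j+c$. In particular, it lies in the unit cube. For each cube $Q$ of side $r$ in this ball, $S$ is therefore the smallest stopping cube including $Q$. Hence
\begin{equation}\label{calm}
|\rho(Q)-w|\le\theta.
\end{equation}

\smallskip\noindent\emph{From means to values.}
For $x\in r\Z^n$, let $A_i(x)$ be the mean of $g$ over the points $x'\in2^{-d}\Z^n$ with $x'_i=x_i$ and $x_l\le x'_l<x_l+r$ for $l\ne i$. Then
\[g(x)\le A_i(x)\le g(x+r\one),\qquad A_i(x+re_i)-A_i(x)=r\rho_i([x,x+r\one]).\]
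As long as the cubes involved lie in the ball, (\ref{calm}) gives, for $\tau\in r\Z$ of either sign,
\begin{equation}\label{step}
g(x+\tau e_i)\le g(x+r\one)+w_i\tau+\theta|\tau|.
\end{equation}

Let $a,b\in B(z,h)$. Choose $p,q\in r\Z^n$ with $p+nr\one\le a$, $|p-a|\le(n+1)r$, $q\ge b$ and $|q-b|\le r$. Put
\[x^0=p+nr\one,\qquad x^i=x^{i-1}-r\one+(q_i-p_i)e_i\quad(1\le i\le n),\]
so that $x^n=q$. Apply (\ref{step}) to each step, with $x=x^{i-1}-r\one$. All the cubes involved lie within $h+(n+1)r\le2h$ of $z$. Since $|q-p|\le3h$, we get
\begin{align*}
g(b)-g(a)\le g(x^n)-g(x^0)&\le w\cdot(q-p)+3n\theta h\\
&\le w\cdot(b-a)+(n+2)rnL+3n\theta h\\
&\le w\cdot(b-a)+(3n+1)\theta h.
\end{align*}
Exchanging $a$ and $b$ gives the lower bound. Finally, round $w$ down to $v\in\theta\Z^n$. This adds an error of at most $2n\theta h$, and (\ref{affine}) follows.
\end{proof}

\section{Differentiation of arbitrary functions in $\WWKL$}

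\subsection{The Denjoy--Young--Saks relations at tame points}

\begin{theorem}[$\RCA$]\label{one}
If $f\colon D\to\R$ is computable from $X$ and $z$ is $X$-tame, then the Denjoy--Young--Saks relations hold for $f$ at $z$.
\end{theorem}

\begin{proof}
Let $y$ be a cluster value, and suppose that $f$ has a cone bound at $(z,y)$. By symmetry it suffices to find a lower differential.

Compose $f$ with a rational affine map that takes the unit cube onto a small neighbourhood of $z$, and whose linear part takes the positive orthant onto the cone. Then add $M'\sum_ix_i$ for a large integer $M'$, and a suitable rational constant. These changes affect neither tameness nor the existence of a lower differential. So we may assume that $1/4<y<3/4$ and
\begin{equation}\label{normal}
f(x)-y\ge\sum_i(x_i-z_i)\quad\text{for all $x\in D$ with $x\gg z$.}
\end{equation}

Enumerate the pairs $(x,t)\in D\times\Q$ with $t>f(x)$, computably in $X$. Let $G_s$ be the finite set enumerated by stage $s$. Define
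\[g_s(x)=\max\Big(0,\ \min\big(\{1\}\cup\{t:(x',t)\in G_s\text{ for some }x'\ge x\}\big)\Big).\]
Each $g_s$ is non-decreasing. These are finite approximations to the monotone envelope used in classical proofs; the envelope itself need not exist. Fix $\eps<1/12$, let $\theta=\eps/(5n+1)$, and put $V_k=\theta\Z^n\cap[0,k]^n$. The next claim is a metastable form of the conclusion, in the sense of proof mining \cite{Kohlenbach}.

\begin{claim}
Let $\psi\colon\N\to\N$ satisfy $\psi(k)>k$ for all $k$. There are arbitrarily large $k$ for which there exist $s\ge\psi(k)$ and $v\in V_k$ such that the following hold whenever $h=2^{-j}$ and $k\le j\le\psi(k)$.
\begin{itemize}
\item[(A)] If $(x,t)\in G_s$ and $x\in B(z,h)$, then $t-y\ge v\cdot(x-z)-2\eps h$.
\item[(B)] Every $x\in B(z,h/2)$ is within $3\eps h$ of some $x'\in B(z,h)$ with $f(x')-y\le v\cdot(x'-z)+2\eps h$.
\end{itemize}
\end{claim}

\noindent\emph{Proof of the claim.}
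Let $E(s,m)$ be the set given by Lemma~\ref{finite} for $\eps$, $m$, $g=g_s$ and $d=s$. This is an $X$-array. We define a function $\sigma$, using $z$, $y$ and $\psi$ as parameters.

Given $m$, take $L,N,c$ from the lemma. Choose $k_0\ge L$ above the prescribed lower bound for $k$, so large that $(nL+2)2^{-k_0}<1/4$ and the $2^{-k_0}$-ball about $z$ lies in the unit cube. Put
\[k_{i+1}=\psi(k_i)+1,\qquad l=\psi(k_N),\qquad\gamma=\frac{\eps2^{-l}}{nL+1}.\]
Since $y$ is a cluster value, we can search for a stage $\sigma(m)\ge l+c$ by which a pair $(a,t_a)$ with $|a-z|<\gamma$ and $t_a<y+\gamma$ has been enumerated. The function $\sigma$ exists by primitive recursion and minimization.

As $z$ is tame, there are $m$ and $s\ge\sigma(m)$ with $z\notin E(s,m)$. One of the $N+1$ disjoint intervals $[k_i,\psi(k_i)]$ for this $m$ has no bad integer. Let $k$ be its left endpoint. We obtain $v\in V_k$ such that (\ref{affine}) holds for $g=g_s$ on this interval. Let $h$ be as in the claim.

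We have $g(a)<y+\gamma$. By (\ref{normal}), $g(b)\ge y$ for any $b\in B(z,\gamma)$ with $b\gg z$. Comparing $x$ with $a$ and with $b$ in (\ref{affine}) gives
\begin{equation}\label{anchor}
|g(x)-y-v\cdot(x-z)|\le2\eps h\quad\text{for all }x\in B(z,h).
\end{equation}
By the choice of $k_0$, it follows that $0<g<1$ on $B(z,h)$. So for $x$ in this ball, $g(x)$ is the least $t$ such that $(x',t)\in G_s$ for some $x'\ge x$. Now (A) follows from (\ref{anchor}).

For $x\in B(z,h)$ with $x\gg z$, (\ref{normal}) gives $g(x)-y\ge x_i-z_i$. Letting $x$ approach $z+he_i$ in (\ref{anchor}), we get $v_i\ge1-2\eps\ge1/2$ for each $i$.

To prove (B), let $x\in B(z,h/2)$. Take $(x',t)\in G_s$ with $x'\ge x$ and $t=g(x)$. Then $g(x')=t$, so $g$ is constant between $x$ and $x'$. On the other hand, (\ref{affine}) gives
\[g(x+3\eps he_i)-g(x)\ge\tfrac32\eps h-\eps h>0\]
for each $i$. Hence $|x'-x|<3\eps h$, and $x'\in B(z,h)$. Since $f(x')<t=g(x')$, (B) follows from (\ref{anchor}). \hfill$\Diamond$

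\smallskip
We first show that some $v$ satisfies (a) of Definition~\ref{dys} with $4\eps$ in place of $\eps$. Suppose not. Then for every $k$ and $v\in V_k$, some pair $(x,t)$ is enumerated with
\[0<|x-z|<2^{-k},\qquad t-y<v\cdot(x-z)-4\eps|x-z|.\]
These conditions are $\Sigma^0_1$, and $V_k$ is finite. So there is a function $\psi$ with $\psi(k)>k$ such that, for each $v\in V_k$, the set $G_{\psi(k)}$ contains such a pair with $|x-z|>2^{-\psi(k)}$. Take $k,s,v$ from the claim, and the pair $(x,t)$ for this $k$ and $v$. Choose $j\in[k,\psi(k)]$ with $2^{-j-1}<|x-z|\le2^{-j}$. Then (A) gives $t-y>v\cdot(x-z)-4\eps|x-z|$, a contradiction.

Fix such a $v$. By the claim for $\psi(k)=k+1$, there are arbitrarily small $h$ for which (B) holds with some vector $w$. For small $h$, each point $x'$ given by (B) satisfies
\[v\cdot(x'-z)-4\eps h\le f(x')-y\le w\cdot(x'-z)+2\eps h.\]
Take $x$ close to the corner of the $h/2$-ball determined by the signs of $v-w$. As $3\eps<1/4$, the corresponding $x'$ has $(v-w)\cdot(x'-z)\ge\|v-w\|h/4$. Hence $\|v-w\|\le24\eps$. So every $x'$ given by (B) satisfies $f(x')-y\le v\cdot(x'-z)+26\eps h$. This is (b) at the scale $h/2$, with $52\eps$ in place of $\eps$. Since $\eps$ was arbitrary, $f$ has a lower differential at $(z,y)$.
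\end{proof}

\subsection{The Denjoy alternative at tame points}

Within $\RCA$ a bounded function need not have a cluster value at a given point. To deduce the two-sided alternative we have to produce one.

\begin{theorem}[$\RCA$]\label{two}
If $f\colon D\to\R$ is computable from $X$ and $z$ is $X$-tame, then $f$ satisfies the Denjoy alternative at $z$.
\end{theorem}

\begin{proof}
Suppose that $f$ is bounded below across $z$. After an affine change of variables and the addition of a linear function, we may assume that $f(a)\le f(b)$ whenever $a\ll z\ll b$.

We show that for each $l$ there are $a_l\ll z\ll b_l$ in $B(z,2^{-l})$ with $f(b_l)-f(a_l)<2^{-l}$. Suppose that this fails for $l$. Take an $X$-computable $u\colon D\to\Z$ with $|u-2^{l+1}f|<1$. Then $u(a)<u(b)$ for all $a\ll z\ll b$ in $B(z,2^{-l})$. By $\Sigma^0_1$ induction, $u$ attains a largest value $y_0$ on the points $a\ll z$ of this ball.

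The function $\max(u,y_0)$ has the cluster value $y_0$ at $z$, and a cone bound at $(z,y_0)$. By Theorem~\ref{one} it has a lower differential there. Condition (b), with $\eps=1/4$ and $x$ near $z+(h/2)\one$, yields points $b\gg z$ arbitrarily close to $z$ with $u(b)<y_0+1$. This is a contradiction.

The sequence $(a_l,b_l)$ can thus be found by search. The intervals $[f(a_l),f(b_l)]$ meet pairwise, so $y=\lim_lf(a_l)$ exists. It is a cluster value, and $f(a)\le y\le f(b)$ whenever $a\ll z\ll b$. Hence $f$ has a cone bound at $(z,y)$, and $-f$ has one at $(z,-y)$. Now apply Theorem~\ref{one} and Lemma~\ref{both}.
\end{proof}

Combining the two theorems with Proposition~\ref{tame} gives the following.

\begin{cor}[$\RCA$]\label{ae}
Every $f\colon D\to\R$ satisfies the Denjoy--Young--Saks relations and the Denjoy alternative almost everywhere.
\end{cor}

If weak weak K\"onig's lemma fails, a single test covers every point. Excluding this possibility, through Lemma~\ref{as}, is our only use of that axiom.

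\subsection{The equivalences}

Call $f$ \emph{Lipschitz at $z$} if there is $M$ such that $|f(b)-f(a)|\le Mh$ for all small $h$ and all $a,b\in B(z,h)$. Note that $\WWKL$ includes $\Sigma^0_1$ induction.

\begin{theorem}\label{main}
For each $n\ge1$, the following are equivalent over $\RCAs$.
\begin{enumerate}
\item $\WWKL$.
\item Every $f\colon D\to\R$ satisfies the Denjoy--Young--Saks relations almost surely.
\item Every $f\colon D\to\R$ satisfies the Denjoy alternative almost surely.
\item (Stepanov) For every $f\colon D\to\R$, almost surely, if $f$ is Lipschitz at $z$ then it is pseudo-differentiable at $z$.
\item Every non-decreasing $f\colon D\to\R$ is pseudo-differentiable almost surely.
\item (Rademacher) Every Lipschitz $f\colon D\to\R$ is pseudo-differentiable almost surely.
\item (Lebesgue) Every $f\colon[0,1]\cap\Q\to\R$ of bounded variation is pseudo-differentiable almost surely.
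\end{enumerate}
\end{theorem}

\begin{proof}
The implications $1\Rightarrow2$ and $1\Rightarrow3$ follow from Corollary~\ref{ae} and Lemma~\ref{as}. A function that is non-decreasing, or Lipschitz at $z$, is bounded below across $z$. So 3 implies 4 and 5. Clearly $4\Rightarrow6$, and $5\Rightarrow6$ follows by adding a linear function. A Lipschitz function has a limit $y$ at each $z$, with cone bounds for both $f$ and $-f$. So $2\Rightarrow6$ by Lemma~\ref{both}.

For $1\Rightarrow7$, let $V\ge1$ bound the variation of $f$. Let $U_m$ be the union of the rational intervals $(a,b)$ with $|f(b)-f(a)|>2^{m+1}V(b-a)$. A finite union of such intervals is the union of two subfamilies, each consisting of disjoint intervals. Hence $\lambda(U_m)\le2^{-m}$. The slopes across any $f$-random point are therefore bounded. Now use Theorem~\ref{two}, Proposition~\ref{tame} and Lemma~\ref{as}.

Statement 7 implies statement 6 for $n=1$. It remains to prove $6\Rightarrow1$ in each dimension.

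Suppose that $\Sigma^0_1$ induction fails. Then there are an unbounded set $A\subseteq\N$ and $M\in\N$ such that every finite subset of $A$ has fewer than $M$ elements \cite{SY}. Consider the Takagi-type series
\[\varphi(t)=\sum_{k\in A}\operatorname{dist}(t,2^{-k}\Z).\]
It converges at a geometric rate, so it defines a function in $\RCAs$. Each partial sum has fewer than $M$ terms, so $\varphi$ is Lipschitz with constant $M$.

Given $t$ and $k\in A$, take closed dyadic intervals $J\supset J'\ni t$ of lengths $2^{-k}$ and $2^{-k-1}$. The terms with index below $k$ are affine on $J$. The terms with index above $k$ vanish at the endpoints of both intervals. The term with index $k$ has slope $0$ over $J$ and slope $\pm1$ over $J'$. So the slopes of $\varphi$ over $J$ and $J'$ differ by $1$. As $A$ is unbounded, $f(x)=\varphi(x_1)$ is nowhere pseudo-differentiable. This contradicts 6, taking $U=\emptyset$.

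We may now work in $\RCA$. If weak weak K\"onig's lemma fails, there is an open $U\subseteq[0,1]$ that contains all irrationals of $[0,1]$ and has $\bar\mu(U)<1$; this is shown in the proof of \cite[Thm.\ 6.8]{NTY}. Let $(q_i)$ list the rationals of $[0,1]$, and put $f(x)=\sum_i2^{-i}|x_1-q_i|$. This function is Lipschitz. At $x_1=q_i$, its right slopes exceed its left slopes by at least $2^{1-i}$. So all its points of pseudo-differentiability lie in $U\times\R^{n-1}$. Projecting elementary sets to the first coordinate, we see that 6 would give $\bar\mu(U)=1$.
\end{proof}

\section{The limits of the results}

In this section we argue in ordinary mathematics. For the background on randomness see \cite{Nies}.

\subsection{Functions of Baire class 1}

Our functions are arbitrary, but their values on $D$ form a sequence in the model. One might hope to treat all pointwise limits of continuous functions, assuming only that each single value exists. This is impossible, even for Lebesgue's theorem.

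\begin{prop}\label{baire}
There are an $\omega$-model $\mathcal M$ of $\WKL$ and a computable sequence of polygonal functions on $[0,1]$ converging uniformly to a non-decreasing Lipschitz function $f$ such that, for every $z\in\mathcal M\cap[0,1]$, the value $f(z)$ is in $\mathcal M$ and $f$ is not differentiable at $z$.
\end{prop}

\begin{proof}
By the low basis theorem there is an $\omega$-model $\mathcal M=\{Z_0,Z_1,\dots\}$ of $\WKL$ whose members are uniformly computable from $\emptyset'$ (see \cite[Section VIII.2]{SOSOA}). For a binary string $w$, let $c(w)$ be the bit following $w$ in the first $Z_i$ that extends $w$.

Give the empty string the value $\rho=1/2$. Given $\rho(w)$, put $d=\min(\rho(w),1-\rho(w))$. Let $\rho(wc(w))$ be $\rho(w)+d/2$ if $\rho(w)\le1/2$, and $\rho(w)-d/2$ otherwise. Define $\rho$ at the other successor so that the two values have mean $\rho(w)$. All values lie in $(0,1)$. Let $f$ be the continuous function with $f(0)=0$ and slope $\rho(w)$ over the dyadic interval coded by $w$. A computable approximation to $c$ yields the required polygonal functions.

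Let $Z\in\mathcal M$. For all large $k$ we have $c(Z{\upharpoonright}k)=Z(k)$. So the sequence $\rho(Z{\upharpoonright}k)$ is eventually an orbit of a computable map on $\Q$, and hence is computable. It follows that $Z$ computes $f(0.Z)$. Along this orbit, $d$ is replaced at each step by a number that is at least $\min(3d/2,1/4)$. So consecutive slopes eventually differ by at least $1/8$, and $f$ is not differentiable at $0.Z$.
\end{proof}

\subsection{Incompleteness and porosity}

\begin{cor}\label{incomplete}
Let $f\colon D\to\R$ be computable and let $z$ be Martin-L\"of random. If $z\not\ge_T\emptyset'$, then $f$ satisfies the Denjoy alternative at $z$. If $y$ is a cluster value at $z$ with $z\oplus y\not\ge_T\emptyset'$, then a cone bound at $(z,y)$ implies a lower differential there.
\end{cor}
\begin{proof}
Apply Proposition~\ref{tame}(i) and Theorems~\ref{two} and~\ref{one} in the $\omega$-models of the sets computable from $z$ and from $z\oplus y$, respectively.
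\end{proof}

From now on let $n=1$. A set $P$ is \emph{porous} at $z$ if there is $\eta>0$ such that, for arbitrarily small $h$, some interval of length $\eta h$ within distance $h$ of $z$ misses $P$. A real is a \emph{non-porosity point} if no effectively closed set containing it is porous at it \cite{BHMN}.

We use two results of Brattka, Miller and Nies \cite[Thm.\ 4.3, and Section 7 of the long version]{BMN}. If every computable non-decreasing function on $[0,1]$ is differentiable at $z$, then $z$ is computably random. If $z$ is computably random, then every computable non-decreasing function on $D$ is pseudo-differentiable at $z$. The idea of using non-porosity to pass from monotone to general functions is from \cite{BHMN}.

\begin{theorem}\label{exact}
Every computable $f\colon D\to\R$ satisfies the Denjoy alternative at $z$ if and only if $z$ is computably random and a non-porosity point.
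\end{theorem}

\begin{proof}
Suppose that $z$ has both properties and that $f$ is bounded below across $z$. Replacing $f$ by $\pm f+Mx$, we may assume that $f(a)\le f(b)$ for all rationals $a<z<b$ in some closed rational interval $J$ around $z$.

List $J\cap\Q$ without repetition as $q_0,q_1,\dots$. Let $g(q_i)$ be the real nearest to $f(q_i)$ that keeps $g$ non-decreasing on $\{q_0,\dots,q_i\}$. It is obtained from $f(q_0),\dots,f(q_i)$ by maxima and minima. Extend $g$ by constants outside $J$. Then $g$ is computable and non-decreasing, so it is pseudo-differentiable at $z$.

By induction on $i$, there are $a\le q_i\le b$ in $J$ with $f(b)\le g(q_i)\le f(a)$. Consequently
\[g(a)\le f(b)\quad\text{and}\quad f(a)\le g(b)\]
whenever $a<z<b$ in $J$. The rational intervals $(a,b)\subseteq J$ violating one of these inequalities form an effectively open set that omits $z$. By non-porosity, for each rational $\eta>0$ and all small $h$,
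\[g(x-\eta h)\le f(x)\le g(x+\eta h)\quad\text{for all }x\in B(z,h).\]
Hence $f$ is pseudo-differentiable at $z$.

Conversely, suppose that the alternative holds at $z$ for every computable $f$. Applying it to non-decreasing functions shows that $z$ is computably random. Assume that an effectively closed $P\ni z$ is porous at $z$. Enumerate the closed dyadic intervals $J_0,J_1,\ldots\subseteq[0,1]$ whose concentric triples miss $P$. Choose non-dyadic rationals $q_i\in J_i$ with strictly increasing denominators. Put $f(q_i)=\lambda(J_i)$, and $f=0$ elsewhere.

Then $f$ is computable and $0\le f(x)\le|x-z|$, so the slopes across $z$ are bounded. Thus $f$ is pseudo-differentiable at $z$. As $f$ vanishes on the dyadic rationals, this forces $f(x)=o(|x-z|)$. But porosity provides $c>0$ and points $q_i$ arbitrarily close to $z$ with $f(q_i)\ge c|q_i-z|$, a contradiction.
\end{proof}

For Chaitin's $\Omega$, the effectively closed set $[\Omega,1]$ is porous at $\Omega$. So the test in Corollary~\ref{ae} cannot in general be an $f$-test; compare \cite[Section 1.3]{BHMN}. On the other hand, the converse of the first assertion of Corollary~\ref{incomplete} fails, by Theorem~\ref{exact} and the following result.

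\begin{theorem}\label{complete}
Every set is computable from some Martin-L\"of random non-porosity point.
\end{theorem}

\begin{proof}
By the Ku\v cera--G\'acs theorem it suffices to compute a given Martin-L\"of random set. To each $A\in2^\N$ we assign a measure $\mu_A$ on $[0,1]$. As in Kahane's construction \cite{Kahane}, we work in base 4 and leave the weights of the two outer digits unchanged.

Let $\xi(0)=\xi(3)=0$, $\xi(1)=1$ and $\xi(2)=-1$. Define $p$ on words over $\{0,1,2,3\}$ by giving the empty word the value $1/2$ and letting
\[p(wd)=p(w)+\tfrac12\xi(d)\,p(w)(1-p(w)).\]
Both $p_1=p$ and $p_0=1-p$ are martingales. Each digit multiplies them by factors in $[1/2,3/2]$, and the digits 0 and 3 leave them unchanged. Split base 4 expansions into consecutive blocks, the $k$th of length $2^k$. Under $\mu_A$ the blocks are independent, and the $k$th equals $w$ with probability $2p_{A(k)}(w)4^{-|w|}$. The average of $\mu_A$ over all $A$ is Lebesgue measure.

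\smallskip\noindent\emph{$\mu_A$-almost every $z$ is a non-porosity point.}
Adjacent 4-adic intervals of equal length have addresses $wd3\cdots3$ and $w(d+1)0\cdots0$. So their measures differ by a factor of at most 3. Each 4-adic interval also has at least $1/8$ of the measure of its parent. Hence for each $\eta>0$ there is $c>0$ such that $\mu_A(J')\ge c\mu_A(J)$ for all intervals $J'\subseteq J\subseteq[0,1]$ with $\lambda(J')\ge\eta\lambda(J)$. A closed set therefore does not have $\mu_A$-density one at a point where it is porous. Apply the density theorem for $\mu_A$ to the countably many effectively closed sets.

\smallskip\noindent\emph{$\mu_A$-almost every $z$ computes $A$.}
Let $u=p(1-p)$, and let $\alpha_j$ be the uniform mean of $u$ over words of length $j$. The mean of $u(wd)$ over $d$ is $u(w)-u(w)^2/8$. By convexity $\alpha_{j+1}\le\alpha_j-\alpha_j^2/8$, whence $\alpha_j\le8/j$. From the $k$th block $w$, guess that $A(k)=1$ if and only if $p(w)>1/2$. The $\mu_A$-probability of an error is at most the uniform mean of $2\min(p,1-p)$, which is at most $4\alpha_{2^k}\le2^{5-k}$. By the Borel--Cantelli lemma, with probability one only finitely many guesses are wrong.

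\smallskip\noindent\emph{If $A$ is Martin-L\"of random, so is $\mu_A$-almost every $z$.}
Let $(U_k)$ be a universal test. The function $A\mapsto\mu_A(U_{2k})$ is lower semicomputable, uniformly in $k$, and its integral is at most $2^{-2k}$. So the sets $\{A:\mu_A(U_{2k})>2^{-k}\}$ form a Martin-L\"of test. A random $A$ lies in only finitely many of them, and hence $\mu_A(\bigcap_kU_k)=0$.

\smallskip
For random $A$, some $z$ therefore has all three properties.
\end{proof}

We have not obtained an exact characterization like Theorem~\ref{exact} for $n\ge2$.

\end{document}
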